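\documentclass[12pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\GI}{\mathrm{GI}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Logarithmic Sobolev inequalities in negative dimension]{Logarithmic Sobolev inequalities in negative dimension and for convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curvature-dimension criterion; negative dimension; convex measures; logarithmic Sobolev inequality; Gaussian isoperimetry.}

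\begin{abstract}
We extend the Bakry--\'Emery theorem to negative dimension and to heavy-tailed measures. Under $CD(\rho,N)$ with $\rho>0$ and $N<1$, the logarithmic Sobolev and Gaussian isoperimetric inequalities hold with a weight which is affine in the potential, and we find its optimal slope. For densities $V^{-\beta}$ with $V$ uniformly convex, we obtain the weight $V(\kappa+\log V)$, with the optimal constant and the optimal range of $\beta$. Finally, we prove a weighted inequality with a universal constant for all $(-1/r)$-concave measures.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the logarithmic Sobolev inequality for measures whose curvature is bounded below in negative dimension. The main examples are Borell's convex measures \cite{Bor},
\[\mu(dx)=\frac1Z\,V(x)^{-\beta}\,dx,\]
where $\beta>n$ and $V$ is positive and convex on an open convex subset of $\R^n$. The generalised Cauchy measures, with density proportional to $\omega^{-\beta}$, $\omega=1+|x|^2$, belong to this class for all $\beta>n/2$, because $\sqrt\omega$ is convex. On an $n$-dimensional Riemannian manifold, a measure $\mu=Z^{-1}e^{-\psi}\vol$ satisfies the criterion $CD(\rho,N)$, with $N<1$, if
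\begin{equation}\label{eq:CD}
\Ric+\Hess\psi+\frac{d\psi\otimes d\psi}{n-N}\geq\rho g.
\end{equation}
Convex measures correspond to $CD(0,n-\beta)$. The limit $N\to-\infty$ is the Bakry--\'Emery criterion. For $\rho>0$, that criterion implies the logarithmic Sobolev inequality \cite{BE} and the Gaussian isoperimetric inequality \cite{BakLed}. For finite $N<1$ both conclusions fail, since the model density $\cosh^{N-1}$ has only exponential tails \cite{Mil,Mai}.

The variance is well understood in this setting. The Lichnerowicz estimate extends to $N<0$ by \cite{KM,Ohta}. Convex measures satisfy a Poincar\'e inequality with a quadratic weight \cite{BobLed}. When $V$ is uniformly convex and $\beta\geq n+1$, the sharp Poincar\'e inequality with weight $V$ is proved in \cite{Ngu}; see also \cite{Hug2}. The Beckner inequalities of \cite{BGS,GZ} go further, but their range of exponents stops before the logarithmic endpoint.

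Much less is known for the entropy. Given a positive continuous weight $W$, we say that a probability measure $\mu$ satisfies $\LS(W)$ if
\[\Ent_\mu(f^2)\leq2\int|\nabla f|^2\,W\,d\mu\]
for all bounded locally Lipschitz $f$. For Cauchy measures, S.~Bobkov and M.~Ledoux \cite{BobLed} obtained a weight of order $\omega^2$. The optimal order $\omega(1+\log\omega)$ was reached in \cite{CGW}, without explicit constants. Our starting point is the work of B.~Huguet \cite{Hug}, who proved on the line that
\begin{equation}\label{eq:Hug}
\Ent_\mu(f^2)\leq\frac{2}{2\beta-1}\int f'^2\,\omega\Big(\frac{2\beta}{2\beta-1}+\log\omega\Big)d\mu,
\end{equation}
with an optimal leading constant. He also obtained explicit constants for $n\geq3$ and $\beta\leq n-1$, and for $n=2$ with a squared logarithm. These inequalities concern one family of measures. For general spaces, E.~Milman \cite[Section 7.1]{Mil} asked for a natural functional inequality, beyond Poincar\'e, which reflects the mixed Gaussian and exponential behaviour under \eqref{eq:CD}. Variants of the logarithmic Sobolev inequality are known under an entropic form of the criterion \cite{Ohta}, or under a bound on the potential which forces compactness \cite{KS}.

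We prove three general results. The first one is a Bakry--\'Emery theorem in negative dimension (Theorem \ref{thm:CD}). If $\psi\geq0$ and $CD(\rho,N)$ holds with $\rho>0$ and $N<0$, then
\begin{equation}\label{eq:A}
\Ent_\mu(f^2)\leq\frac2\rho\int|\nabla f|^2\bigg[\Big(1-\frac1N\Big)^2+\frac{2\theta}{1-N}\,\psi\bigg]d\mu,\qquad\theta=1+\sqrt{\frac{n-1}{n-N}}.
\end{equation}
The Gaussian isoperimetric inequality holds with the same weight. The coefficient of $\psi$ is optimal for every $n$ and $N$. The constant term is the best dimension-free one in the isoperimetric form. With another constant term, the result extends to $N<1$.

The second result is the logarithmic endpoint for uniformly convex $V$ (Theorem \ref{thm:V}). Let $n\geq2$, $V\geq1$ and $\Hess V\geq2g$, on $\R^n$ or under $\Ric\geq0$. Then, for $\beta>n-1$,
\begin{equation}\label{eq:B}
\Ent_\mu(f^2)\leq\frac{2\beta-1}{2(\beta-1)(\beta-n+1)}\int|\nabla f|^2\,V(\kappa_{n,\beta}+\log V)\,d\mu.
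\end{equation}
Both the leading constant and the range of $\beta$ are optimal in this class. We do not optimise $\kappa_{n,\beta}$, but Theorem \ref{thm:explicit} gives a fully explicit variant, which becomes the Bakry--Ledoux inequality as $\beta\to\infty$.

The third result assumes only that $V$ is convex (Theorem \ref{thm:convex}). Write $\beta=n+r$ and normalise $V$ to have median $1$. Then, for a universal constant $C$,
\begin{equation}\label{eq:C}
\Ent_\mu(f^2)\leq C\int|\nabla f|^2\bigg[a^2+\frac{R^2+|x|^2}{r^2}\big(r+1+\beta\log_+V\big)\bigg]d\mu.
\end{equation}
Here $R$ is a quantile of $|x|$, and $a$ is a subgaussian parameter of the linear forms down to probability $e^{-r}$. The coefficient of $\log_+V$ has the optimal order for every $n$ and $r$. The uniformity of $C$ for large $r$ relies on the solution of Bizeul's conjecture \cite{Biz} in the preprint \cite{OAI}. Nothing else in this article depends on that preprint.

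All the proofs start from Klartag's needle decomposition \cite{Kla}. The usual curvature inequality on a needle does not see the ambient potential, so it cannot produce a weight depending on $\psi$. We keep the potential and the Jacobian separate, as is done in weighted comparison geometry \cite{WY}. The main point is that a loss of density which is not due to the potential must make the needle steep.

The article is organised as follows. Section \ref{Sec:needles} reduces the inequalities to one-dimensional estimates. Section \ref{Sec:CD} treats positive curvature, Section \ref{Sec:V} uniformly convex functions $V$, and Section \ref{Sec:convex} general convex measures. Each of the last three sections includes the examples which show optimality.

\section{Needles and Gaussian comparison}\label{Sec:needles}

This section presents our two tools: the needle decomposition, and a way to compare a needle with the Gaussian measure at a single point.

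Throughout, $(M,g)$ is a smooth $n$-dimensional Riemannian manifold without boundary, in which any two points are joined by a minimising geodesic. It need not be complete, so open convex subsets of $\R^n$ are allowed. We set
\[k=n-1.\]
Let $\Phi$ be the standard Gaussian distribution function and let $I=\Phi'\circ\Phi^{-1}$. We say that $\mu$ satisfies the weighted Gaussian isoperimetric inequality $\GI(W)$ if, for every Borel set $E$,
\[\liminf_{\epsilon\to0}\frac{\mu(E_\epsilon\setminus E)}{\epsilon}\geq I(\mu(E)),\]
where $E_\epsilon$ is the open $\epsilon$-neighbourhood of $E$ for the metric $g/W$. For a regular set, the left-hand side is the integral of $\sqrt W$ against the weighted area of $\partial E$. It is classical that Gaussian isoperimetry implies the logarithmic Sobolev inequality with the same constant (see \cite{BM} and \cite[Section 8.5]{BGL}). Applied to $g/W$, this shows that $\GI(W)$ implies $\LS(W)$.

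\begin{prop}[\cite{Kla}]\label{prop:Kla}
Let $\mu=Z^{-1}e^{-\psi}\vol$ be a probability measure on $M$, with $n\geq2$. Assume that $\psi$ is smooth and \eqref{eq:CD} holds, or that $\psi$ is continuous and $\Ric\geq0$. Let $\chi$ be a bounded Borel function with bounded support and $\mu(\chi)=0$. Then there are a $1$-Lipschitz function $\xi$ and a disintegration $\mu=\int\mu_\alpha\,\lambda(d\alpha)$ into probability measures such that $\mu_\alpha(\chi)=0$, and each $\mu_\alpha$ is a Dirac mass or a needle.

A needle is the image, under a minimising geodesic $\gamma:J\to M$ with $\xi(\gamma(t))=t$, of a probability density $h$ on an open interval $J$ such that
\begin{equation}\label{eq:needle}
h\propto j^k\,e^{-\psi\circ\gamma},\qquad kj''+\Ric(\gamma',\gamma')\,j\leq0,
\end{equation}
for some smooth positive function $j$.
\end{prop}

This is \cite[Theorem 1.5]{Kla}, applied to $\mu$ in the first case, and to $\vol$ and $\chi e^{-\psi}$ in the second. The description \eqref{eq:needle} comes from \cite[Section 3]{Kla}, in particular Definition 3.17 and Theorem 3.23: the factor $j^k$ is the unweighted Jacobian along the ray, and it satisfies the Riccati inequality. When $n=1$, our hypotheses will force $M$ to be an interval. We then regard $\mu$ itself as a needle, with $j=1$.

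We write $\psi(t)$, $W(t)$ for $\psi(\gamma(t))$, $W(\gamma(t))$, and we denote by $F$ the distribution function of $h$. The estimate we look for is
\begin{equation}\label{eq:point}
I(F(t))\leq\sqrt{W(t)}\,h(t),\qquad t\in J.
\end{equation}

\begin{lemma}\label{lem:loc}
\emph{(i)} If every needle satisfies $\LS(W)$, then so does $\mu$.

\emph{(ii)} Let $\delta>0$. Assume that, in every disintegration as above, there is a set of indices of measure at least $\delta$ for which $\mu_\alpha$ is a Dirac mass or satisfies \eqref{eq:point}. Then $\mu$ satisfies $\GI(W/\delta^2)$.
\end{lemma}

\begin{proof}
Given a bounded function $\chi$ and a large ball $K$, apply Proposition \ref{prop:Kla} to $(\chi-\mu(\chi|K))\mathbf 1_K$. We get $|\mu_\alpha(\chi)-\mu(\chi|K)|\leq2\|\chi\|_\infty\,\mu_\alpha(M\setminus K)$. Hence $\int|\mu_\alpha(\chi)-\mu(\chi)|\,\lambda(d\alpha)$ can be made arbitrarily small.

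For (i), take $\chi=f^2$. We have
\[\Ent_\mu(f^2)=\int\Ent_{\mu_\alpha}(f^2)\,\lambda(d\alpha)+\Ent_\lambda\big(\mu_\alpha(f^2)\big),\]
and the last term is arbitrarily small.

For (ii), take $\chi=\mathbf 1_E$. Under \eqref{eq:point}, the map $\gamma\circ F^{-1}\circ\Phi$ is $1$-Lipschitz from $\R$ to $(M,g/W)$, and it sends the Gaussian measure to $\mu_\alpha$. So $\mu_\alpha$ satisfies $\GI(W)$. This is trivially true for Dirac masses as well. By Fatou's lemma, the boundary measure of $E$ is at least the integral of $I(\mu_\alpha(E))$ over a set of measure at least $\delta$. We conclude by the uniform continuity of $I$.
\end{proof}

Both $\LS(W)$ and \eqref{eq:point} pass to the limit when $J$ is exhausted by compact intervals. In Sections \ref{Sec:CD} and \ref{Sec:V}, we therefore assume that $J$ is compact and that all functions are smooth up to its ends.

To prove \eqref{eq:point}, we compare the tail of the needle with
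\[G(u)=\int_u^\infty\frac{e^{-s}}{\sqrt{2s}}\,ds=\sqrt{2\pi}\,\Phi(-\sqrt{2u}),\qquad u\geq0.\]

\begin{lemma}\label{lem:tail}
Write $h=e^{-U}/Z$. Let $t$ be a point with $U(t)\geq0$, and let $J_t$ be one of the two components of $J\setminus\{t\}$. If
\[Z\leq\sqrt{2\pi w}\quad\text{and}\quad\int_{J_t}e^{-U}\leq\sqrt w\,G(U(t)),\]
then $I(F(t))\leq\sqrt w\,h(t)$. Moreover, for all $u,w,c\geq0$,
\begin{equation}\label{eq:Jensen}
\int_u^\infty\sqrt{w+c(s-u)}\,\frac{e^{-s}}{\sqrt{2s}}\,ds\leq\sqrt{w+c}\;G(u),\qquad G(u)\geq\frac{e^{-u}}{\sqrt{2u+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt{2\pi w}/Z\geq1$, $z=\sqrt{2U(t)}$ and $v=\int_{J_t}h$. By assumption, $v/\sigma\leq\Phi(-z)\leq1/2$. The function $I$ is symmetric and concave, and it increases on $[0,1/2]$. Thus
\[I(F(t))=I(v)\leq\sigma I(v/\sigma)\leq\sigma\Phi'(z)=\sqrt w\,h(t).\]
Both bounds in \eqref{eq:Jensen} follow from Jensen's inequality. Indeed, on $(u,\infty)$, the mean of $s-u$ is $1$ for the density $e^{u-s}$, and at most $1$ for the density proportional to $e^{-s}/\sqrt s$.
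\end{proof}

Our lower bounds use two elementary facts. First, by Jensen's inequality,
\begin{equation}\label{eq:support}
\Ent_\mu(f^2)\geq\log\frac1{\mu(f\neq0)}\int f^2\,d\mu.
\end{equation}
Second, if a measure $\nu$ on $(0,\infty)$ has a density equivalent to a multiple of $e^{-c\tau}$ at infinity, then
\begin{equation}\label{eq:bottom}
\inf_{\varphi\in\CC_c^\infty(0,\infty)}\frac{\int\varphi'^2\,d\nu}{\int\varphi^2\,d\nu}\leq\frac{c^2}4.
\end{equation}
To see this, multiply $e^{c\tau/2}$ by a wide cut-off function supported far away.

\section{Positively curved case}\label{Sec:CD}

In this section we prove \eqref{eq:A} and show that it is optimal. We assume that $\psi\geq0$ is smooth and that $CD(\rho,N)$ holds with $\rho>0$ and $N<1$. After rescaling the metric, we may suppose in the proofs that $\rho=1$. We set $m=1-N$, so that $\theta=1+\sqrt{k/(k+m)}$.

Consider a needle and write $h=e^{-U}/Z$ with $\min U=U(t_0)=0$. If $n\geq2$, then \eqref{eq:needle} gives $(U-\psi)''\geq\Ric(\gamma',\gamma')+(U'-\psi')^2/k$. Together with \eqref{eq:CD}, this yields
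\begin{equation}\label{eq:Q}
U''\geq1+Q(U',\psi'),\qquad Q(x,z)=\frac{(x-z)^2}k-\frac{z^2}{k+m}.
\end{equation}
The function $Q(x,\cdot)$ is convex. It is minimal at $z=(k+m)x/m$ and it vanishes at $z=x/\theta$. Its tangents at these two points give
\begin{equation}\label{eq:tangents}
Q(x,z)\geq-\frac{x^2}m,\qquad Q(x,z)\geq\varepsilon x(x-\theta z),\qquad\text{where }\varepsilon=\frac{2(\theta-1)}{k\theta}.
\end{equation}
The first bound leads to the usual inequality $U''\geq1-U'^2/m$, which also holds for $n=1$. The second one is the additional information that we need.

Since $e^{U/m}$ is strictly convex, $U'>0$ on the right of $t_0$. By symmetry we only consider this side. There we regard
\[y=\frac{U'^2}2\quad\text{and}\quad\phi=\theta\psi\]
as functions of $u=U$. A dot denotes the derivative in $u$, so that $\dot y=U''$.

\begin{lemma}\label{lem:grad}
The following estimates hold.
\begin{itemize}
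\item[(a)] For $u\geq u_0\geq0$, we have $y(u)\geq\frac m2+\big(y(u_0)-\frac m2\big)e^{-2(u-u_0)/m}$. In particular, $y\,(1+2u/m)\geq u$.
\item[(b)] If $n\geq2$, then $u-\phi\leq\frac1{2\varepsilon}\log(1+2\varepsilon y)\leq y$.
\item[(c)] If $n\geq2$, then $y\,(1+2\phi/m)\geq u$ at every point where $y\leq m/2$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:Q} and \eqref{eq:tangents}, we have
\begin{equation}\label{eq:ode}
\dot y\geq1-\frac{2y}m\qquad\text{and, if }n\geq2,\qquad\dot y\geq1+2\varepsilon y(1-\dot\phi).
\end{equation}
The first inequality integrates to (a). For the particular case, take $u_0=0$ and use $(1+x)(1-e^{-x})\geq x$.

Since $\phi\geq0$, the second inequality shows that the derivative of $ye^{2\varepsilon(\phi-u)}$ is at least $e^{-2\varepsilon u}$. Hence
\begin{equation}\label{eq:growth}
2\varepsilon y\geq e^{-2\varepsilon\phi}\big(e^{2\varepsilon u}-1\big)\geq e^{2\varepsilon(u-\phi)}-1,
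\end{equation}
which is (b).

We turn to (c). If $\phi\geq u$, it follows from (a). Suppose that $\phi<u$ and $\varepsilon\leq1/m$. As $(1+x)e^{-x}$ decreases on $\R_+$, the first inequality in \eqref{eq:growth} gives
\[2\varepsilon y\,(1+2\varepsilon\phi)\geq(1+2\varepsilon u)\big(1-e^{-2\varepsilon u}\big)\geq2\varepsilon u,\]
and (c) follows. Suppose finally that $\varepsilon>1/m$. Then $\dot y\geq1-2y\dot\phi/m$, by the first inequality in \eqref{eq:ode} where $\dot\phi\geq1$, and by the second one elsewhere. If $y(u)\leq m/2$, then (a) shows that $y\leq m/2$ on $[0,u]$, so $\dot y\geq0$ there. On this interval, the derivative of $y(1+2\phi/m)$ is thus at least $\dot y+2y\dot\phi/m\geq1$. It remains to integrate.
\end{proof}

\begin{theorem}\label{thm:CD}
Let $\mu=Z^{-1}e^{-\psi}\vol$ be a probability measure on $M$, with $\psi\geq0$ smooth. Assume $CD(\rho,N)$ with $\rho>0$ and $N<1$. Then $\mu$ satisfies $\GI(W)$, and hence $\LS(W)$, with
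\[W=\frac1\rho\Big(\kappa+\frac{2\theta}{1-N}\,\psi\Big),\qquad\theta=1+\sqrt{\frac{n-1}{n-N}},\]
where $\kappa$ depends only on $n$ and $N$. One can take $\kappa=(1-1/N)^2$ if $N<0$, and $\kappa=1+2/(1-N)$ if $n=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:loc}, it is enough to check the two conditions of Lemma \ref{lem:tail} at a point $t\geq t_0$ of a needle, with $w=W(t)$ and $J_t$ on the right of $t$. In all cases we shall have $\kappa\geq1+2/m$. Note that $dt=du/\sqrt{2y}$. By Lemma \ref{lem:grad}(a) and \eqref{eq:Jensen}, applied on each side of $t_0$,
\[Z\leq2\sqrt{1+2/m}\;G(0)=\sqrt{2\pi(1+2/m)}.\]
This is the first condition. For the second one, let $u_0,y_0,\phi_0$ be the values at $t$. Set $w_0=1+2\phi_0/m$, and let $\bar y(u)$ be the lower bound in Lemma \ref{lem:grad}(a).

\emph{First case: $n=1$ or $y_0\leq m/2$.} We claim that
\begin{equation}\label{eq:future}
y(u)\Big(w_0+\frac2m(u-u_0)\Big)\geq u,\qquad u\geq u_0.
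\end{equation}
If $n=1$, then $\phi_0\geq u_0$ and this follows from (a). Otherwise, it suffices to prove it for $\bar y$. It holds at $u_0$ by (c). Moreover, $\dot{\bar y}=1-2\bar y/m\geq0$ and $w_0\geq1$, so the derivative of the left-hand side is at least $\dot{\bar y}+2\bar y/m=1$. This proves the claim. Now \eqref{eq:future} and \eqref{eq:Jensen} give
\[\int_{J_t}e^{-U}\leq\sqrt{w_0+2/m}\;G(u_0)\leq\sqrt w\,G(u_0).\]

\emph{Second case: $n\geq2$ and $y_0>m/2$.} Using $y\geq\bar y$, we have
\[\int_{J_t}e^{-U}\leq\frac{e^{-u_0}}{\sqrt\Lambda},\qquad\Lambda=\bigg(\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{m+(2y_0-m)e^{-2s/m}}}\bigg)^{-2}.\]
By \eqref{eq:Jensen}, it is enough to show that $w\Lambda\geq2u_0+2$. Since $\Lambda\geq m$ and $w=\kappa+2\phi_0/m$, this follows from
\begin{equation}\label{eq:kappa}
\kappa\Lambda\geq2(u_0-\phi_0)+2.
\end{equation}
Suppose that $N<0$, that is $m>1$, and let $\kappa=(1-1/m)^{-2}=(1-1/N)^2$. The reverse Minkowski inequality with exponent $-1/2$ gives $\Lambda\geq m+(2y_0-m)/\kappa$. Therefore
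\[\kappa\Lambda\geq2y_0+m(\kappa-1)\geq2y_0+2,\]
and \eqref{eq:kappa} follows from (b).

If $m\leq1$, we use $x+z\geq x^{1-m/2}z^{m/2}$ under the square root. This gives $\Lambda\geq\frac14m^{1-m/2}(2y_0-m)^{m/2}$, in addition to $\Lambda\geq m$. By (b), the right-hand side of \eqref{eq:kappa} is at most $2+\varepsilon^{-1}\log(1+2\varepsilon y_0)$. So \eqref{eq:kappa} holds for all $y_0>m/2$, with some $\kappa$ depending only on $m$ and $\varepsilon$.
\end{proof}

For $N<0$, the weight can be replaced by $\min\{W,\kappa\rho^{-1}e^{4\psi/(n-N)}\}$, which is useful when $n$ is much larger than $|N|$. Indeed, for $n\geq2$ we have $Q(x,z)\geq-2xz/(n-N)$, whence $ye^{4\psi/(n-N)}\geq u$. Both cases above then apply with $w_0=e^{4\psi(t)/(n-N)}$ and $w=\kappa w_0$.

As $N\to-\infty$, the weight tends to $1/\rho$, and we recover the theorems of Bakry--\'Emery and Bakry--Ledoux. On the model space, $\psi=m\log\cosh(t/\sqrt m)$, the weight is at most $\kappa+2|t|/\sqrt m$. For $m\geq1$, Gaussian concentration in the metric $g/W$ then gives back the two-level tails $\exp(-c\min\{t^2,\sqrt m\,|t|\})$ of \cite{Mil}. The change of variables $x=\sinh(t/\sqrt m)$ maps this model to the Cauchy measure with $2\beta-1=m$, and we find the leading constant of \eqref{eq:Hug}. In higher dimension the slope is larger by the factor $\theta$. This loss cannot be avoided.

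\begin{prop}\label{prop:optCD}
Let $N<1$ and $\kappa',c>0$, and set $W'=(\kappa'+c\psi)/\rho$.
\begin{itemize}
\item[(i)] Fix $n\geq1$. If all $n$-dimensional spaces as in Theorem \ref{thm:CD} satisfy $\LS(W')$, then $c\geq2\theta/(1-N)$.
\item[(ii)] If all such spaces, in all dimensions, satisfy $\GI(W')$, then $N<0$ and $\kappa'\geq(1-1/N)^2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $n\geq2$. We first realise the equality cases of \eqref{eq:Q}. Let $\sigma\geq0$ be a smooth even function on $[-T,T]$ with $\sigma(T)>1$. Suppose that $U$ and $\psi$ solve, on this interval,
\begin{equation}\label{eq:control}
\psi'=\sigma U',\qquad U''=1+Q(1,\sigma)U'^2,\qquad U(0)=U'(0)=\psi(0)=0.
\end{equation}
They are even, $U'>0$ on $(0,T]$, and $\psi\geq0$. Set $j=e^{(\psi-U)/k}$ and consider
\[M=(-T,T)\times\{x\in\R^k:|x|<\epsilon\},\qquad g=dt^2+j(t)^2|dx|^2,\]
with potential $\psi(t)+K|x|^2$. The function $j$ increases near $T$. Hence the projection onto a slightly smaller closed cylinder is $1$-Lipschitz, and any two points of $M$ are joined by a minimising geodesic.

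On the axis $x=0$, the tensor in \eqref{eq:CD} is block diagonal. Its value on $\partial_t$ is $U''-Q(U',\psi')=1$, and the other block is at least $g$ for $K$ large. So $M$ satisfies $CD(1-o(1),N)$ as $\epsilon\to0$. The density of $t$ is proportional to $e^{-U}$. Thus we may test the assumed inequalities on $e^{-U}dt$, with weight $\kappa'+c\psi$. By approximation, we may also take $\sigma$ piecewise constant.

For (i), take $\sigma=1/\theta$ on $[0,L]$ and $\sigma=(k+m)/m$ beyond $L$. Then $U=t^2/2$ and $\psi=U/\theta$ on $[0,L]$, while
\begin{equation}\label{eq:example}
U(L+\tau)=\frac{L^2}2+m\log\Big(\cosh\frac\tau{\sqrt m}+\frac L{\sqrt m}\sinh\frac\tau{\sqrt m}\Big),\qquad\tau\geq0.
\end{equation}
Let $f(t)=\varphi(t-L)$ with $\varphi\in\CC_c^\infty(0,\infty)$, and take $T$ large. On the support of $f$, we have $U=L^2/2+O(\log L)$ and $\psi=L^2/(2\theta)+O(\log L)$. We use \eqref{eq:support}, divide by $L^2/2$ and let $L\to\infty$. This gives
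\[\int\varphi^2\,d\nu\leq\frac{2c}\theta\int\varphi'^2\,d\nu,\qquad d\nu=\sinh^{-m}(\tau/\sqrt m)\,d\tau.\]
By \eqref{eq:bottom}, $c\geq2\theta/m$. For $n=1$, the same test functions on the model space give the same inequality, with $\theta=1$ and $d\nu=e^{-\sqrt m\,\tau}d\tau$.

For (ii), take $\sigma=0$ on $[0,L]$ instead, so that $\psi(L)=0$. Since $Q(1,0)=1/k$, the solution exists for $n$ large, and $U$ converges to the previous function as $n\to\infty$. We test the set $\{t>L\}$, and let $n\to\infty$, then $T\to\infty$. We obtain
\[\sqrt{\kappa'}\,\frac{e^{-L^2/2}}Z\geq I(v),\qquad v=\frac1Z\int_L^\infty e^{-U},\qquad Z=\int_\R e^{-U}.\]
As $L\to\infty$, we have $I(v)\sim v\sqrt{2\log(1/v)}\sim Lv$. By \eqref{eq:example} and Fatou's lemma, $\sqrt{\kappa'}\geq\int_0^\infty(1+s/m)^{-m}ds$. This integral equals $1-1/N$ if $N<0$, and is infinite otherwise.
\end{proof}

\section{Uniformly convex case}\label{Sec:V}

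We now turn to measures with polynomial tails. In this section, $V$ is a smooth function on $M$ and we assume that
\begin{equation}\label{eq:hyp}
\Ric\geq0,\qquad V\geq1,\qquad\Hess V\geq2g,\qquad\mu=Z^{-1}V^{-\beta}\vol.
\end{equation}
As $V$ grows at least quadratically, Bishop's volume bound shows that $Z$ is finite for $\beta>n/2$. The needles have density $h\propto j^kV^{-\beta}$, with $j$ concave and $V''\geq2$. We first determine the optimal constant, by means of a Hardy inequality. We then give an explicit isoperimetric version.

\begin{theorem}\label{thm:V}
Let $n\geq2$ and $\beta>n-1$. There is a constant $\kappa$, depending only on $n$ and $\beta$, such that under \eqref{eq:hyp} every bounded locally Lipschitz $f$ satisfies
\[\Ent_\mu(f^2)\leq\frac{2\beta-1}{2(\beta-1)(\beta-n+1)}\int|\nabla f|^2\,V(\kappa+\log V)\,d\mu.\]
\end{theorem}

\begin{proof}
Set $A=\beta-1>0$ and $B=\beta-k>0$. The letter $C$ denotes constants depending only on $n$ and $\beta$. By Lemma \ref{lem:loc}, we work on a needle. Dividing $V$ by its minimum, and $t$ by the square root of this minimum, preserves $V''$ and $Vf'^2$ and decreases $\log V$. So we assume that $\min V=V(t_*)=1$. Then $V(t)\geq1+(t-t_*)^2$. We also translate so that $h$ is maximal at $0$.

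\emph{Step 1: the shape of the needle.} If $t_*<0$, then $h'(0)\geq0$. By convexity of $V$ and concavity of $j$,
\[\beta\,\frac{V(0)-1}{V(0)}\leq\beta|t_*|\frac{V'(0)}{V(0)}\leq k|t_*|\frac{j'(0)}{j(0)}\leq k.\]
The case $t_*>0$ is symmetric. Hence
\begin{equation}\label{eq:V0}
V(0)\leq\beta/B\qquad\text{and}\qquad|t|\leq\sqrt{V(t)}+\sqrt{V(0)}\leq C\sqrt{V(t)}.
\end{equation}
For $t\neq0$, define
\[q=\frac{V(0)}V,\qquad\eta=\frac{tV'}V-1+q,\qquad\zeta=1-\frac{tj'}j.\]
Since $V''\geq2$, we have $\eta\geq t^2/V$. Since $j$ is concave and $h\leq h(0)$, we have $\zeta\geq j(0)/j\geq q^{\beta/k}$. So $q\leq\zeta^{k/\beta}\leq(B+k\zeta)/\beta$. A direct computation now gives
\begin{equation}\label{eq:P}
P:=-\frac1h\Big(\frac{Vh}t\Big)'=\frac V{t^2}\big(A\eta+B-Aq+k\zeta\big)\geq\frac V{t^2}\Big(A\eta+\frac{B+k\zeta}\beta\Big).
\end{equation}
In particular $P\geq A$, and $\sqrt V|j'|/j=\sqrt V|\zeta-1|/|t|\leq CP$ by \eqref{eq:V0}. For $\tau\in J$, we have $|\tau-t|\leq2\sqrt{V(\tau)V(t)}$, and so
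\[\frac{j(\tau)}{j(t)}\leq1+|\tau-t|\frac{|j'(t)|}{j(t)}\leq CP(t)\sqrt{V(\tau)}.\]
Moreover, $\int_JV^{k/2-\beta}\leq C$, because $\beta>n/2$. It follows that
\begin{equation}\label{eq:h}
\frac{|t|}{V(t)h(t)}=|t|\,V(t)^{\beta-1}\int_J\frac{j(\tau)^k}{j(t)^k}\,V(\tau)^{-\beta}\,d\tau\leq C\,V(t)^{\beta-1/2}P(t)^k.
\end{equation}

\emph{Step 2: two Hardy inequalities.} Let $f$ be Lipschitz with $f(0)=0$, and set $\EE=\int Vf'^2h$. Let $w\geq0$ be a smooth function and $\sigma>0$ a constant. We differentiate $\sigma wf^2Vh/t$ and use $2\sigma ff'/t\leq f'^2+\sigma^2f^2/t^2$. For $T>0$, this gives
\[\sigma\,\frac{wf^2Vh}{t}\bigg|_{t=T}+\sigma\int_0^T\Big(wP-\frac{w'V}t-\frac{\sigma wV}{t^2}\Big)f^2h\leq\int_0^TwVf'^2h.\]
A symmetric inequality holds on the left of $0$. Take first $w=1$ and $\sigma=B/(2\beta)$. By \eqref{eq:P}, the bracket is at least $P/2$. So
\begin{equation}\label{eq:Hardy1}
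f(t)^2\leq C\EE\,\frac{|t|}{V(t)h(t)}\qquad\text{and}\qquad\int Pf^2h\leq C\EE.
\end{equation}
Take next $w=\log V$ and $\sigma=B$. By \eqref{eq:V0}, $wq\leq C$. The bracket is then
\[\frac V{t^2}\Big(w(A\eta-Aq+k\zeta)-(\eta+1-q)\Big)\geq Aw-\frac V{t^2}(Awq+\eta+1)\geq Aw-CP.\]
Using \eqref{eq:Hardy1}, we obtain
\begin{equation}\label{eq:Hardy2}
AB\int f^2\log V\,h\leq\int f'^2\,V\log V\,h+C\EE.
\end{equation}

\emph{Step 3: the entropy.} Assume also that $\int f^2h=1$. By \eqref{eq:Hardy1} and \eqref{eq:h},
\[\log f^2\leq\log(C\EE)+k\log P+\Big(\beta-\frac12\Big)\log V.\]
We integrate against $f^2h$, and use $\log x\leq x$ in the first two terms. Then \eqref{eq:Hardy1} and \eqref{eq:Hardy2} yield
\[\Ent(f^2)\leq C\EE+\frac{\beta-1/2}{AB}\int f'^2\,V\log V\,h.\]
By homogeneity, this holds whenever $f(0)=0$. Finally, Rothaus' lemma \cite[Lemma 5.1.4]{BGL} states that $\Ent((f+c)^2)\leq\Ent(f^2)+2\int f^2h$ for every constant $c$. Since $P\geq A$, the last term is at most $C\EE$. This removes the condition $f(0)=0$.
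\end{proof}

\begin{prop}\label{prop:optV}
Let $n\geq2$ and $\beta>n/2$. Suppose that $c,\kappa>0$ are such that
\[\Ent_\mu(f^2)\leq c\int|\nabla f|^2\,V(\kappa+\log V)\,d\mu\]
whenever \eqref{eq:hyp} holds on an open convex subset of $\R^n$. Then $\beta>n-1$, and $c$ is at least the constant of Theorem \ref{thm:V}.
\end{prop}

\begin{proof}
We keep the notation $A$ and $B$. Let $\varsigma$ be a smooth convex function, equal to $0$ on $(-\infty,-1]$ and to $t$ on $[1,\infty)$. Fix $\delta>0$. For large $L$, set $V_L(t)=1+t^2+L\varsigma(t)$, and consider $V=V_L(t)+|z|^2$ on the convex set
\[\{(t,z)\in\R\times\R^k:\ t>-2,\ |z|<\epsilon(t+\delta L)\}.\]
Letting $\epsilon\to0$, we get the inequality for functions of $t$, with $V_L$ in place of $V$, and the density proportional to $(t+\delta L)^kV_L^{-\beta}$ on $(-2,\infty)$.

Take $f(t)=\varphi(t/L)$ with $\varphi\in\CC_c^\infty(0,\infty)$. On its support, $V_L(Lx)=1+L^2x(1+x)$. Comparison with the interval $(-2,-1)$ shows that this support has probability $O(L^{1-2\beta})$. We use \eqref{eq:support}, divide by $2\log L$, and let $L\to\infty$, then $\delta\to0$. We obtain
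\[\frac{\beta-1/2}c\leq\frac{\int x(1+x)\varphi'^2\,d\nu}{\int\varphi^2\,d\nu},\qquad d\nu=x^{-B}(1+x)^{-\beta}dx.\]
If $B\leq0$, then $\nu$ is finite, and logarithmic cut-offs of the constant $1$ make the right-hand side arbitrarily small. So $B>0$.

By a cut-off argument, we may then take $\varphi=x^B(1+x)^{-s}$ with $s>0$. If $k\geq2$, the quotient tends, as $s\to0$, to a ratio of Beta integrals,
\[\frac{B^2\int_0^\infty x^{B-1}(1+x)^{1-\beta}dx}{\int_0^\infty x^B(1+x)^{-\beta}dx}=AB.\]
If $k=1$, both integrals diverge at infinity as $s\to0$, and the quotient tends to $B^2=AB$. Thus $c\geq(\beta-1/2)/(AB)$.
\end{proof}

For the explicit version, we need an analogue of Lemma \ref{lem:grad}. It will be used again in Section \ref{Sec:convex}.

\begin{lemma}\label{lem:chord}
Let $b>k$ and $m=b-k$. Let $V$ be convex and $j$ concave, both positive on an interval. Fix $t_1<t$, and set $\ell=t-t_1$, $q=V(t_1)/V(t)$ and
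\[U=b\log\frac V{V(t_1)}-k\log\frac j{j(t_1)}.\]
If $u=U(t)\geq0$, then there is a number $X$ such that
\[\ell\,U'(t)\geq X\geq\max\Big\{qu,\ \frac u{1+u/m},\ \frac u{1+(b/m)\log_+(1/q)}\Big\},\]
where $U'$ is a one-sided derivative. If $V''\geq2$, then moreover $\ell\,U'(t)\geq X+b\ell^2/V(t)$.
\end{lemma}

\begin{proof}
Let $\zeta=j(t_1)/j(t)$ and $X=b(1-q)+k(\zeta-1)$. The bounds on $\ell\,U'(t)$ follow by comparing $V$ and $j$ at $t_1$ with their tangents at $t$. For $c>0$, we have $\zeta\geq c+c\log(\zeta/c)$. Since $k\log\zeta=u+b\log q$, we get
\[X\geq cu+cb\log q+b(1-q)-k(1-c+c\log c).\]
The choice $c=q$ gives $X\geq qu+m(1-q+q\log q)\geq qu$. The middle expression is minimal in $q$ at $e^{-u/m}$. So $X\geq m(1-e^{-u/m})\geq u/(1+u/m)$.

For the last bound, let $c=1/(1+(b/m)\log_+(1/q))\leq1$. If $q\geq c$, we are done. Otherwise $q<1$ and $cb\log q=-m(1-c)$. Hence $X\geq cu+b(c-q)-kc\log c\geq cu$.
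\end{proof}

\begin{theorem}\label{thm:explicit}
Let $n\geq1$ and $\beta>n-1/2$. Under \eqref{eq:hyp}, $\mu$ satisfies $\GI(W)$, and hence $\LS(W)$, with
\[W=\frac V{2\beta-2n+1}\Big(\frac{2\beta-2n+3}{2\beta-1}+\log V\Big).\]
\end{theorem}

\begin{proof}
Set $b=\beta-1/2$, $m=b-k>0$ and $\phi=b\log V$. We parametrise a needle by $s$, with $ds=dt/\sqrt V$. Its density becomes $h\sqrt V=e^{-U}/Z$. Here $U$ is the function of Lemma \ref{lem:chord}, and $t_1$ is chosen so that $\min U=U(t_1)=0$. For $t>t_1$, we have $q\geq1/V$, and the lemma gives $U'>0$ and
\[\Big(\frac{dU}{ds}\Big)^2\geq V\Big(\frac X\ell+\frac{b\ell}V\Big)^2\geq4bX\geq\frac{4bU}{1+\min\{U,\phi\}/m}.\]
The function $U-\phi$ is convex in $t$ and non-positive at $t_1$. So $(U-\phi)_+$ is non-decreasing on the right of $t_1$. As $\min\{U,\phi\}=U-(U-\phi)_+$, we deduce that
\[\min\{U,\phi\}\leq\phi(t)+U-U(t)\quad\text{on the right of }t.\]
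The same arguments apply on the left of $t_1$. By \eqref{eq:Jensen}, both conditions of Lemma \ref{lem:tail} hold in the variable $s$, with
\[w=\frac1{2b}\Big(1+\frac{1+\phi(t)}m\Big).\]
This is \eqref{eq:point} with $W=wV$, and Lemma \ref{lem:loc} concludes the proof.
\end{proof}

For $n=1$, Theorem \ref{thm:explicit} has the optimal leading constant of \eqref{eq:Hug}, now for every uniformly convex $V$. For $n\geq2$, it gives
\[\Ent_\mu(f^2)\leq\frac2{2\beta-2n+1}\int|\nabla f|^2\,V(1+\log V)\,d\mu.\]
If $\psi\geq0$ and $\Hess\psi\geq\mathrm{id}$ on $\R^n$, we can take $V(x)=1+\psi(\sqrt{2\beta}\,x)/\beta$. After rescaling, the limit $\beta\to\infty$ is the Bakry--Ledoux inequality for $e^{-\psi}$, with its sharp constant.

For Cauchy measures, Theorem \ref{thm:V} applies to the range $\beta>n-1$ left aside in \cite{Hug}, and to all $\beta>1$ in dimension two, with a single logarithm. Its constant is optimal for the class \eqref{eq:hyp}. We do not claim that it is optimal for the Cauchy measure itself.

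\section{General convex measures: a lifting argument}\label{Sec:convex}

In this last section, we drop all assumptions of smoothness and strict convexity. Let $r>0$ and $\mu=Z^{-1}V^{-(n+r)}dx$, where $V$ is positive and convex on an open convex subset of $\R^n$. By \cite{Bor}, these are exactly the absolutely continuous $(-1/r)$-concave probability measures. We multiply $V$ by a constant, and we choose $R>0$ and $a\geq0$, so that
\begin{equation}\label{eq:param}
\mu(V\geq1)\geq\frac12,\qquad\mu(|x|\leq R)\geq\frac34,\qquad\mu\big(|\langle x,e\rangle|>a\sqrt p\big)\leq e^{-p},
\end{equation}
for every unit vector $e$ and every $p\in[1,r]$. The letters $c$ and $C$ now denote positive universal constants.

The role of positive curvature will be played by concentration of measure, in the spirit of \cite{Mil10}. To reduce concentration to linear forms, we use the following result on log-concave measures.

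\begin{theorem}[\cite{OAI}]\label{thm:OAI}
Let $\nu$ be a centred log-concave probability measure with a density. Assume that $\int\exp(\langle x,e\rangle^2/\sigma^2)\,d\nu\leq2$ for every unit vector $e$. Then $\Ent_\nu(f^2)\leq C\sigma^2\int|\nabla f|^2d\nu$ for all smooth compactly supported $f$.
\end{theorem}

We transfer it to $\mu$ through the classical representation of a convex measure by a log-concave measure on a cone.

\begin{lemma}\label{lem:lift}
Assume that $r\geq2$ and $a+R/\sqrt r=1$. Let $K=\{|x|\leq2\sqrt r\}$. For every $1$-Lipschitz function $\xi$, there is $\xi_0\in\R$ such that
\[\int_Ke^{c(\xi-\xi_0)^2}d\mu\leq3.\]
\end{lemma}

\begin{proof}
Let $(Y,T)$ have a density proportional to $t^{r-1}e^{-tV(y/t)}$ on the convex cone where $t>0$ and $y/t$ belongs to $K$ and to the domain of $V$. This density is log-concave. The change of variables $y=tx$ shows that $Y/T$ has law $\mu(\cdot|K)$. By \eqref{eq:param}, and since $a\leq1$ and $\mu(K)\geq3/4$,
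\begin{equation}\label{eq:linear}
\PP\big(|\langle Y/T,e\rangle|>s\big)\leq Ce^{-s^2/4},\qquad s\geq0.
\end{equation}

We dilate $(Y,T)$ so that the density of $T$ is maximal at $1$. By Pr\'ekopa's theorem, this density is $t^{r-1}$ times a log-concave function. It is therefore the product of $e^{-(r-1)D(t)}$, with $D(t)=t-1-\log t$, and of a log-concave function which is maximal at $1$. Let $0<\epsilon<1$. As $D$ is convex, moving a point further away from $1$ by $\epsilon$ increases $D$ by at least $\min D(1\pm\epsilon)\geq\epsilon^2/4$. Hence
\begin{equation}\label{eq:T}
\PP(|T-1|>\epsilon)\leq e^{-(r-1)\epsilon^2/4}\leq e^{-r\epsilon^2/8}.
\end{equation}

We condition on the event $\{|T-1|\leq1/2\}$, whose probability is at least $1-e^{-r/32}\geq c$. The vector $(Y,\sqrt r\,(T-1))$ is then log-concave and bounded. By \eqref{eq:linear} and \eqref{eq:T}, its linear forms are subgaussian with a universal parameter, and this remains true after centring. So Theorem \ref{thm:OAI} applies. Since $|Y/T|\leq2\sqrt r$, the ratio $Y/T$ is a $C$-Lipschitz function of this vector on its convex support.

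Let $\xi_0$ be the conditional mean of $\xi(Y/T)$. By Herbst's argument, the conditional mean of $\exp(c(\xi(Y/T)-\xi_0)^2)$ is at most $2$. We always have $|\xi(Y/T)-\xi_0|\leq4\sqrt r$. So the complementary event contributes at most $e^{16cr-r/32}$, which is at most $1$ for small $c$.
\end{proof}

In the next proof, we keep only a fixed proportion of the needles, a device which goes back to \cite{KLS}.

\begin{theorem}\label{thm:convex}
There is a universal constant $C$ such that, for all $n\geq1$ and $r>0$, under \eqref{eq:param}, $\mu$ satisfies $\GI(CW)$, and hence $\LS(CW)$, with
\[W=a^2+\frac{r+1}{r^2}\big(R^2+|x|^2\big)\Theta,\qquad\Theta=\min\Big\{\max(V,1),\ 1+\frac{n+r}{r+1}\log_+V\Big\}.\]
\end{theorem}

\begin{proof}
By scaling, we assume that $R=1$ if $r<2$, and that $a+R/\sqrt r=1$ if $r\geq2$. In both cases $W\geq1/2$. Set $b=n+r$ and $m=r+1$. Consider a disintegration from Proposition \ref{prop:Kla}, with its function $\xi$.

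\emph{Step 1: choice of the needles.} The set $E_0=\{|x|\leq R,\ V\geq1\}$ has measure at least $1/4$. So $\mu_\alpha(E_0)\geq1/8$ for a proportion at least $1/8$ of the indices. If $r\geq2$, we subtract $\xi_0$ from $\xi$, and we also require that
\begin{equation}\label{eq:good}
\int_Ke^{c\xi^2}d\mu_\alpha\leq48.
\end{equation}
By Lemma \ref{lem:lift} and Markov's inequality, a proportion at least $1/16$ of the indices remains. By Lemma \ref{lem:loc}, it is enough to prove \eqref{eq:point}, with $CW$ in place of $W$, on the corresponding needles.

Such a needle contains a point $t_1$ of $E_0$ with $h(t_1)\geq c$. If $r<2$, this is because it meets $E_0$ in a set of length at most $2$. If $r\geq2$, then \eqref{eq:good} gives $\mu_\alpha(E_0\cap\{|\xi|\leq C\})\geq1/16$. Since $\xi=t$ on the needle, we find such a point with, in addition, $|t_1|\leq C$.

\emph{Step 2: the tail.} Let $U=\log(h(t_1)/h)$. This is the function of Lemma \ref{lem:chord}, and $h=e^{-U}/Z$ with $Z\leq C$. Fix $t$, and let $x=\gamma(t)$ and $u=U(t)$. If $u\leq1$, then $h(t)\geq c$ and there is nothing to prove. So assume that $u>1$ and, by symmetry, that $t>t_1$. We have $\ell=t-t_1\leq R+|x|$. As $V(t_1)\geq1$, Lemma \ref{lem:chord} gives
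\[\ell\,U'(t)\geq X\geq\max\Big\{\frac u\Theta,\ \frac12\min(u,m)\Big\}.\]
The function $e^{U/m}$ is proportional to $V^{1+k/m}j^{-k/m}$, so it is convex. It lies above its tangent at $t$, and hence
\[\int_{J_t}e^{-U}\leq e^{-u}\int_0^\infty\Big(1+\frac{Xs}{m\ell}\Big)^{-m}ds=e^{-u}\,\frac{m\ell}{rX}.\]
By Lemma \ref{lem:tail} and the second bound in \eqref{eq:Jensen}, it remains to show that
\begin{equation}\label{eq:last}
\frac{m^2\ell^2u}{r^2X^2}\leq CW(x).
\end{equation}

\emph{Step 3: two regimes.} We claim that either $u\geq cm$, or else $r\geq2$, $u\leq m$ and $\ell^2\leq Cu$. If $r<2$, the first alternative holds. If $r\geq2$, let $\ell'=\min(\ell,\sqrt r)$. The segment $[t_1,t_1+\ell']$ lies in $K$. On it we have $h\geq ce^{-u}$, because $e^{U/m}$ is convex. So \eqref{eq:good} gives
\[\int_{t_1}^{t_1+\ell'}e^{cs^2}ds\leq Ce^u.\]
As $|t_1|\leq C$ and $u>1$, we get $\min(\ell^2,r)\leq Cu$. This proves the claim.

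In the first alternative, $X^2\geq cmu/\Theta$, and the left-hand side of \eqref{eq:last} is at most $Cm\ell^2\Theta/r^2$. In the second one, $X\geq u/2$ and $m\leq2r$, so it is at most $C\ell^2/u\leq C$. In both cases \eqref{eq:last} holds.
\end{proof}

The argument given for $r<2$ works for every $r$ if $C$ may depend on $r$. In this form the theorem is still dimension-free, and it does not use Theorem \ref{thm:OAI}. Conversely, for a log-concave density $e^{-\psi}$, we can take $V=e^{\psi/(n+r)}$ and let $r\to\infty$, which gives back Theorem \ref{thm:OAI}.

For Cauchy measures, we take $V=\sqrt\omega$ and $r=2\beta-n$, and we obtain a weight of order $\omega(1+\log\omega)$ for all $\beta>n/2$. When $\beta\geq n$, one can choose $R\leq C$ and $a\leq C/\sqrt r$. The constant is then $C/(2\beta-n)$, which matches the lower bound of \cite{Hug} up to a universal factor.

Finally, the logarithmic term is optimal for every $n$ and $r$. Let $V=1+L(|x|-1)_+$. For large $L$, the median of $V$ is $1$, and \eqref{eq:param} holds with $R=a=1$. Suppose that these measures satisfy $\LS(W_0+\sigma|x|^2\log V)$, where the function $W_0$ and the constant $\sigma$ do not depend on $L$. We apply \eqref{eq:support} to $f=\varphi(\log|x|)$, with $\varphi\in\CC_c^\infty(0,\infty)$, divide by $\log L$ and let $L\to\infty$. This gives
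\[(n+r)\int\varphi^2\,d\nu\leq2\sigma\int\varphi'^2\,d\nu,\qquad d\nu=e^{n\tau}(e^\tau-1)^{-(n+r)}d\tau.\]
By \eqref{eq:bottom}, $\sigma\geq2(n+r)/r^2$. Up to a universal factor, this is the coefficient in Theorem \ref{thm:convex}. In particular, and in contrast with the Poincar\'e inequality of \cite{BobLed}, no weight depending only on $x$, $n$, $r$, $R$ and $a$ can serve for all convex measures: the density itself has to appear.

\end{document}
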